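\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The Trace Algebra of Two $3\times3$ Matrices]
{The Noncommutative Trace Algebra of Two $3\times 3$ Matrices
from Five Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benanti and Drensky showed that the mixed trace algebra $T_{32}$ of two
generic $3\times3$ matrices is a free module, with an explicit basis of
18 elements, over an explicit polynomial subalgebra of its center. They
also found a Gr\"obner basis of its ideal of relations. We give short
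proofs of both theorems. Spanning follows from the Cayley--Hamilton
theorem and the formula $\adj(xy)=\adj(y)\adj(x)$, and freeness follows
from a rank count. No computer calculation, Hilbert series or prior
knowledge of the pure trace algebra is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ of characteristic 0. The traces of all products of $d$
generic $n\times n$ matrices generate the pure trace algebra $C_{nd}$.
Regarded as scalar matrices, they generate, together with the generic
matrices themselves, the mixed trace algebra $T_{nd}$. By a theorem of
Van den Bergh \cite{V}, $T_{nd}$ is a free module of finite rank over a
polynomial subalgebra of $C_{nd}$. That theorem does not exhibit a basis.

For two $3\times3$ matrices, Teranishi \cite{T} proved that $C_{32}$ is
free of rank 2 over a polynomial algebra in ten variables. Aslaksen,
Drensky and Sadikova \cite{ADS} wrote its single defining relation in a
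convenient form, and Berele and Stembridge \cite{BS} computed the Hilbert
series of $T_{32}$. Benanti and Drensky \cite{BD} then found free
generators of $T_{32}$ over a polynomial algebra $S$, and a Gr\"obner
basis of the relations. Their proof uses the three results just
mentioned, the Nagata--Higman bound, and five families of relations
between highest weight vectors checked with Maple. More recently,
Grinstein, Lu, Merlo and Qu\'{\i}lez \cite{GLMQ}, working with hermitian
matrices, obtained another basis of 18 elements. Their tools are
Cayley--Hamilton reductions and Hilbert series computed by the
Molien--Weyl formula. There is also an early note on $T_{32}$ by Le Bruyn
and Van den Bergh \cite{LV}, which we have not been able to consult.

Our aim is to prove the theorems of \cite{BD} by linear algebra alone.
Let $x,y$ be the traceless parts of the generic matrices. Five identities
show that the $S$-algebra generated by $x,y$ is spanned by the 18 words
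\[
y^i(xy)^jx^k,\qquad 0\le i,k\le2,\quad 0\le j\le1.
\]
This algebra turns out to be closed under the trace, so it is all of
$T_{32}$. The rank of $T_{32}$ over $S$ is at least $9\cdot2$, where 9 is
the dimension of the matrix algebra and the factor 2 comes from
transposition. Hence any 18 generators are free. This gives the main
result, Theorem \ref{main}. The Gr\"obner basis is deduced from it in
Section 3.

Several ingredients are known. The five identities, and the use of their
leading words for rewriting, appear in Section 3 of \cite{BD}, where the
fifth is verified by computer. Similar relations govern Clifford algebras
of binary cubic forms, in which $(xy)^2-y^2x^2$ is central, see
\cite{H,WW}. The invariant $\det(xy-yx)$ and the role of transposition
are familiar from \cite{J} and \cite{La}. What we contribute is the
argument that these few facts suffice.

\section{Preliminaries}

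Let $X,Y$ be generic $3\times 3$ matrices, let $\Omega$ be the polynomial
algebra in their entries, and write $C=C_{32}\subset\Omega$ and
$T=T_{32}\subset M_3(\Omega)$. All these algebras are graded by total
degree. Put
\[
x=X-\tfrac13\tr(X),\quad y=Y-\tfrac13\tr(Y),\quad
z=[x,y]=xy-yx,\quad x\circ y=xy+yx,
\]
\[
a=\tfrac12\tr(x^2),\quad b=\tr(xy),\quad c=\tfrac12\tr(y^2),
\]
\[
p=\tfrac13\tr(x^3),\quad q=\tr(x^2y),\quad r=\tr(xy^2),\quad
s=\tfrac13\tr(y^3),
\]
\[
v=\tr(x^2y^2)-\tr(xyxy),\quad w=\tr(x^2y^2xy)-\tr(y^2x^2yx).
\]
The algebra $S$ of \cite{BD} is the subalgebra
\[
S=K[\tr(X),\tr(Y),a,b,c,p,q,r,s,v]\subset C.
\]
We abbreviate $h=\frac13(4ac-b^2-v)\in S$.

For a $3\times3$ matrix $m$, the Cayley--Hamilton theorem gives the
adjugate as
\[
\adj(m)=m^2-\tr(m)m+\tfrac12\bigl(\tr(m)^2-\tr(m^2)\bigr).
\]
If $\tr(m)=0$, it also gives $m^3=\frac12\tr(m^2)m+\frac13\tr(m^3)$ and
$\det(m)=\frac13\tr(m^3)$.

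\begin{lemma}\label{five}
The following identities hold in $T$:
\begin{align}
x^3&=ax+p,\label{r1}\\
x^2y&=-xyx-yx^2+bx+ay+q,\label{r2}\\
xy^2&=-yxy-y^2x+cx+by+r,\label{r3}\\
y^3&=cy+s,\label{r4}\\
xyxy&=y^2x^2-cx^2+bxy-ay^2+h.\label{r5}
\end{align}
\end{lemma}

\begin{proof}
The first four are the coefficients of the Cayley--Hamilton identity for
$\lambda x+\mu y$. The equality $\adj(xy)=\adj(y)\adj(x)$ reads
\[
xyxy-bxy+(\text{a scalar})=(y^2-c)(x^2-a).
\]
This is \eqref{r5} with some scalar $h'$ in place of $h$. Taking traces,
we get $-v=-4ac+b^2+3h'$, so $h'=h$.
\end{proof}

\begin{lemma}\label{comm}
We have $\tr(z^2)=-2v$ and $w=\det(z)=z^3+vz$.
\end{lemma}

\begin{proof}
Expanding and using the cyclic property of the trace, we find
$\tr(z^2)=-2v$ and
$\tr(z^3)=3\tr(xy\cdot yx\cdot yx)-3\tr(xy\cdot xy\cdot yx)=3w$.
Now apply the Cayley--Hamilton theorem to the traceless matrix $z$.
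\end{proof}

The group $GL_2=GL_2(K)$ acts on $T$ by linear substitutions of $X,Y$.
Its irreducible polynomial module $W(\lambda_1,\lambda_2)$ is the
symmetric power of degree $\lambda_1-\lambda_2$ of the natural module,
tensored with $\det^{\lambda_2}$. Following \cite{BD}, let $G\subset T$
be the $GL_2$-module generated by
\[
1,\quad x,\quad x^2,\quad z,\quad zx,\quad [x^2,y],\quad zx^2,\quad
z^2,\quad z^2x.
\]
The group multiplies $z$ by the determinant, and $[x^2,y]=xz+zx$,
$[x,y^2]=yz+zy$. So the nine modules generated by these elements are
spanned by the nine groups in the list
\begin{equation}\label{G}
\begin{gathered}
1;\qquad x,\ y;\qquad x^2,\ x\circ y,\ y^2;\qquad z;\qquad zx,\ zy;\qquad
[x^2,y],\ [x,y^2];\\
zx^2,\ z(x\circ y),\ zy^2;\qquad z^2;\qquad z^2x,\ z^2y.
\end{gathered}
\end{equation}
They are homomorphic images of $W(0,0)$, $W(1,0)$, $W(2,0)$, $W(1,1)$,
$W(2,1)$, $W(2,1)$, $W(3,1)$, $W(2,2)$, $W(3,2)$, respectively. The list
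has 17 elements.

\section{Free generators of the $S$-module $T_{32}$}

Let $A$ be the subalgebra of $T$ generated by $S$, $x$ and $y$. It
contains $X$ and $Y$, and it contains $w$ by Lemma \ref{comm}.

\begin{lemma}\label{words}
The words in $x,y$ with no subword $x^3$, $x^2y$, $xy^2$, $y^3$ or $xyxy$
form the set
\[
B=\{y^i(xy)^jx^k\mid 0\le i,k\le2,\ 0\le j\le1\}.
\]
These $18$ words span $A$ over $S$.
\end{lemma}

\begin{proof}
In a word avoiding $x^2y$ and $xy^2$, the letter $x$ can be doubled only
in the final block, and $y$ only in the initial block. So the word is
$y^i(xy)^jx^k$. The other three subwords are absent exactly when
$i,k\le2$ and $j\le1$.

Order the words by length, and then lexicographically with $x>y$. Each of
\eqref{r1}--\eqref{r5} expresses its left side as an $S$-combination of
smaller words. By induction, every word lies in $SB$.
\end{proof}

\begin{proposition}\label{span}
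We have $T=A=SG+Sw$ and $C=S+Sw$.
\end{proposition}

\begin{proof}
Let $S^+$ be the ideal of $S$ spanned by the homogeneous elements of
positive degree. Write $\equiv$ for congruence modulo the ideal $S^+A$ of
$A$. Then
\[
x^3\equiv y^3\equiv0,\quad x^2y\equiv-xyx-yx^2,\quad
xy^2\equiv-yxy-y^2x,\quad xyxy\equiv y^2x^2.
\]
We claim that each word of $B$ is congruent to an element of $G+Kw$. This
is clear in degree at most 2. In degree 3 we have
\begin{align*}
zx&=xyx-yx^2,& [x^2,y]&\equiv-xyx-2yx^2,\\
zy&\equiv-2yxy-y^2x,& [x,y^2]&\equiv-yxy-2y^2x.
\end{align*}
In degree 4, both $xy^2x$ and $yx^2y$ are congruent to $-yxyx-y^2x^2$.
Hence
\begin{align*}
zx^2&\equiv xyx^2,& z(x\circ y)&\equiv y^2x^2-yxyx,\\
zy^2&\equiv y^2xy,& z^2&\equiv3(y^2x^2+yxyx).
\end{align*}
In degree 5 it follows that
\[
z^2x\equiv3yxyx^2,\qquad
z^2y\equiv3y^2(x^2y)+3y(xyxy)\equiv-3y^2xyx.
\]
Finally, $xy(x^2y)\equiv-(xyxy)x-(xy^2)x^2\equiv yxyx^2$, and therefore
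\[
w\equiv z^3=(z^2x)y-(z^2y)x\equiv6y^2xyx^2.
\]
These congruences can be solved for all words of $B$ of degree at least
3, which proves the claim. By Lemma \ref{words}, $A=G+Kw+S^+A$. Induction
on the degree now gives $A=SG+Sw$.

Next, every element of \eqref{G} has its trace in $S$. For the first
three groups this is the definition of $S$. The remaining elements have
trace zero by cyclicity, except for $z^2$, $z^2x$ and $z^2y$. We know
that $\tr(z^2)=-2v$. Cyclicity and \eqref{r5} give
\[
\tr(z^2x)=\tr\bigl((xyxy-y^2x^2)x\bigr)=bq-ar-3cp,
\]
and $\tr(z^2y)$ is obtained by interchanging $x$ and $y$.

Thus $\tr(A)\subset S+Sw\subset A$. In particular $A$ contains the traces
of all words in $X,Y$, so $A=T$. Moreover,
$C=\tr(C)\subset\tr(A)\subset S+Sw$.
\end{proof}

\begin{lemma}\label{indep}
{\rm(i)} The ten generators of $S$ are algebraically independent.

{\rm(ii)} $C=S\oplus Sw$ and $w^2\in S$.

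{\rm(iii)} The $18$ elements $y^ix^k$ and $wy^ix^k$, $0\le i,k\le2$, are
linearly independent over $S$.
\end{lemma}

\begin{proof}
(i) Since $C$ is a finite $S$-module, it is enough to show that some
homomorphic image of $C$ has transcendence degree at least 10. Specialize
$X$ to $\diag(\xi_1,\xi_2,\xi_3)$ with independent variables $\xi_i$,
keep $Y=(y_{ij})$ generic, and let $C'$ be the image of $C$. The
eigenvalues $\xi_i$ are algebraic over $C'$. The matrix units $e_{ii}$
are polynomials in $X$ over $K(\xi_1,\xi_2,\xi_3)$. Hence the ten
elements
\begin{gather*}
\xi_i,\qquad y_{ii}=\tr(e_{ii}Y),\qquad
y_{ij}y_{ji}=\tr(e_{ii}Ye_{jj}Y)\quad(i<j),\\
y_{12}y_{23}y_{31}=\tr(e_{11}Ye_{22}Ye_{33}Y)
\end{gather*}
are algebraic over $C'$. They are monomials with linearly independent
exponent vectors, so they are algebraically independent.

(ii) At the point
\begin{equation}\label{point}
X=\diag(1,0,-1),\qquad Y=e_{12}+e_{23}+e_{31}
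\end{equation}
we have $w=\det(z)=-2$, so $w\ne0$. The automorphism $\tau$ of $\Omega$
that transposes $X$ and $Y$ sends the trace of a word to the trace of the
reversed word. It fixes the generators of $S$ and sends $w$ to $-w$. So
$S$ and $Sw$ are the eigenspaces of $\tau$ on $C=S+Sw$, and $w^2$ lies in
the first.

(iii) At the point \eqref{point}, the matrices $1,x,x^2$ span the
diagonal matrices and $y$ is a cyclic permutation matrix. So the nine
products $y^ix^k$ specialize to a basis of $M_3(K)$. The determinant of
their coordinates is therefore nonzero, and they are linearly independent
over $\Omega$. Combine this with (ii).
\end{proof}

We can now prove the main theorem of \cite{BD}.

\begin{theorem}\label{main}
{\rm(i)} The space $G$ generates $T_{32}$ as a $C_{32}$-module, and
\begin{align*}
G\cong{}&W(0,0)\oplus W(1,0)\oplus W(2,0)\oplus W(1,1)\\
&\oplus2W(2,1)\oplus W(3,1)\oplus W(2,2)\oplus W(3,2).
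\end{align*}

{\rm(ii)} The algebra $S$ is a polynomial algebra in ten variables, and
$T_{32}$ is a free $S$-module of rank $18$. Every $K$-basis of
$G\oplus Kw$ is a set of free generators, and so is $B$.
\end{theorem}

\begin{proof}
By Lemma \ref{indep}, $S$ is a polynomial algebra in ten variables. If
$Q$ is its field of fractions, the same lemma gives
$\dim_Q(Q\otimes_ST)\ge18$. So any 18 generators of the $S$-module $T$
are linearly independent over $S$. By Lemma \ref{words} and Proposition
\ref{span}, this applies to $B$, and to the list \eqref{G} together with
$w$. This proves (ii).

It also shows that \eqref{G} is a $K$-basis of $G$, which gives the
decomposition in (i). Finally, $T=SG+Sw=CG$, because $1\in G$ and
$w\in C$.
\end{proof}

(In the arXiv version of \cite{BD}, the summand $W(1,0)$ is misprinted as
$W(1,1)$.)

\section{The Gr\"obner basis}

From now on we treat $S$ as a polynomial ring of coefficients. Consider
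the surjective homomorphism of $S$-algebras
\[
\pi:S\langle x_1,y_1,w_{33}\rangle\to T,\qquad
x_1\mapsto x,\quad y_1\mapsto y,\quad w_{33}\mapsto w,
\]
from the free algebra. Give $x_1,y_1$ weight 1, and give $w_{33}$ a
weight $\omega\in\{5,6\}$. Order words by weight, and then
lexicographically with $w_{33}>x_1>y_1$. A monomial of the free algebra
is a monomial of $S$ times a word. We compare monomials by their words
first, and then by any fixed monomial order on $S$. A Gr\"obner basis of
$\Ker(\pi)$ is a subset of $\Ker(\pi)$ such that the leading monomial of
every nonzero element of $\Ker(\pi)$ is divisible by the leading monomial
of one of its members.

The order defined in \cite{BD} has $\omega=6$, but the leading monomials
listed there are the ones obtained for $\omega=5$. We treat both cases.
To write down the relations, we need the exact form of the congruence
$w\equiv6y^2xyx^2$.

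\begin{lemma}\label{six}
In $T$ we have
\begin{equation}\label{r6}
w=6y^2xyx^2+L(x,y),
\end{equation}
where
\begin{align*}
L(x,y)={}&-2cxyx^2-2ay^2xy+2b(yxyx-y^2x^2)+2r(xyx-yx^2)\\
&+2q(yxy-y^2x)+2(ac-h)xy+2(2ac-b^2-2h)yx\\
&+2(as-br+cq)x+2(ar-bq+cp)y+bh+3ps-qr.
\end{align*}
\end{lemma}

\begin{proof}
We repeat the last steps of the calculation in Proposition \ref{span},
keeping the lower terms. Identities \eqref{r1}--\eqref{r5} give, in turn,
\begin{align*}
z^2={}&3yxyx+3y^2x^2-2cx^2+bxy-2byx-2ay^2-rx-qy+h,\\
z^2x={}&3yxyx^2+bxyx-2byx^2+ay^2x-rx^2-qyx+3py^2\\
&+(h-2ac)x-2cp,\\
z^2y={}&-3y^2xyx+2cxyx-cyx^2+2by^2x-rxy+2qy^2-bcx\\
&+(4h+b^2-4ac)y+br-2cq-2as,\\
xyx^2y={}&yxyx^2-byx^2-ayxy-rx^2+qxy+(ac-h)x+aby+ar,\\
z^2xy={}&3y^2xyx^2+2byxyx-2ay^2xy+rxyx-2ryx^2+2qyxy\\
&-bcx^2+(b^2+h-2ac)xy+(3ac-3h-2b^2)yx\\
&-brx+(2ar-2bq+cp)y+bh+3ps-qr,\\
z^2yx={}&-3y^2xyx^2+2cxyx^2+2by^2x^2-rxyx+2qy^2x-bcx^2\\
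&+(4h+b^2-5ac)yx+(br-2cq-2as)x-cpy.
\end{align*}
Substitute the last two into $w=z^2xy-z^2yx+v(xy-yx)$, and use
$v=4ac-b^2-3h$.
\end{proof}

Write $L_1=L(x_1,y_1)$ and define
\begin{gather*}
f_1=w_{33}x_1-x_1w_{33},\qquad f_2=w_{33}y_1-y_1w_{33},\qquad
f_3=w_{33}^2-w^2,\\
f_4=x_1w_{33}-6y_1^2x_1y_1(ax_1+p)-L_1x_1,\\
f_5=y_1w_{33}-6(cy_1+s)x_1y_1x_1^2-y_1L_1.
\end{gather*}
In $f_3$ the term $w^2$ is a coefficient, since $w^2\in S$ by Lemma
\ref{indep}. Its expansion in the generators of $S$ is the relation of
\cite{ADS}, and is not needed here. Let $f_6,\ldots,f_{11}$ be the
differences of the two sides of \eqref{r1}--\eqref{r5} and \eqref{r6},
written in $x_1,y_1,w_{33}$.

All eleven elements belong to $\Ker(\pi)$. For $f_4$ and $f_5$, multiply
\eqref{r6} by $x$ on the right or by $y$ on the left, and apply
\eqref{r1} or \eqref{r4}.

\begin{theorem}\label{gb}
For $\omega=5$ and for $\omega=6$, the elements $f_1,\ldots,f_{11}$ form
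a Gr\"obner basis of $\Ker(\pi)$. For $\omega=5$ this basis is minimal,
with leading monomials
\[
w_{33}x_1,\ \ w_{33}y_1,\ \ w_{33}^2,\ \ x_1w_{33},\ \ y_1w_{33},\ \
x_1^3,\ \ x_1^2y_1,\ \ x_1y_1^2,\ \ y_1^3,\ \ (x_1y_1)^2,\ \
y_1^2x_1y_1x_1^2.
\]
For $\omega=6$ the last of these is replaced by $w_{33}$, and
$f_6,\ldots,f_{11}$ already form a Gr\"obner basis.
\end{theorem}

\begin{proof}
The words in $L_1$ have length at most 4, so the leading monomials are as
stated. For $\omega=5$ none of them divides another. For $\omega=6$ the
first five are divisible by $w_{33}$.

Call a word normal if it contains none of the leading monomials. By Lemma
\ref{words}, $\pi$ maps the normal words bijectively onto $B$ when
$\omega=6$. When $\omega=5$, it maps them onto $B$ with $y^2xyx^2$
replaced by $w$. Both sets are $S$-bases of $T$, by Theorem \ref{main}
and \eqref{r6}.

Suppose that a nonzero $g\in\Ker(\pi)$ had a normal word in its leading
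monomial. Reducing the lower terms of $g$ by the $f_i$ would leave that
monomial untouched. We would obtain a nonzero $S$-combination of normal
words in $\Ker(\pi)$, which is impossible.
\end{proof}

The generator $w_{33}$ can be dropped altogether.

\begin{corollary}
As an $S$-algebra, $T_{32}$ is generated by $x,y$ subject to the five
defining relations \eqref{r1}--\eqref{r5}.
\end{corollary}

\begin{proof}
The algebra with this presentation maps onto $T$. By the proof of Lemma
\ref{words} it is spanned by the words of $B$, whose images are linearly
independent over $S$.
\end{proof}

\begin{remark}
Up to constant factors, our $f_i$ are the elements given in \cite{BD},
except for $f_4$ and $f_5$. Any two elements of $\Ker(\pi)$ with leading
monomials $x_1w_{33}$ and $y_1w_{33}$ can take the place of these two.
For completeness we check the pair chosen in \cite{BD}. With $u=v+3h$, it
comes from the identity
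\begin{align*}
18xw={}&12(bz^2x-2az^2y)+36\bigl(3pzy^2-qz(x\circ y)+rzx^2\bigr)\\
&+4uzx+(4u-12v)[x^2,y]-30(ar-bq+3cp)z\\
&+12(3as-2br+3cq)x^2+6(ar+bq-9cp)(x\circ y)\\
&+12(3bp-2aq)y^2+(2u-10v)(2ay-bx)+18(qr-9ps)x\\
&+36(3pr-q^2)y+8(3bcp-b^2q-2acq+3abr-6a^2s)
\end{align*}
and its image under the interchange of $x$ and $y$. To verify it, expand
the right side in the basis $B$, using \eqref{r2}, the formulas for
$z^2x$ and $z^2y$ above, and
\begin{gather*}
zx^2=xyx^2-ayx-py,\qquad zy^2=y^2xy+cxy-by^2+2sx-ry,\\
z(x\circ y)=y^2x^2-yxyx+bxy-2ay^2+rx-qy+h.
\end{gather*}
The result is 18 times
\begin{align*}
&4ay^2xyx+2byxyx^2+6py^2xy+2q(yxyx-y^2x^2)+2rxyx^2\\
&\quad-2hxyx-2aby^2x+2(2ac-b^2-2h)yx^2-2cpxy+2(cp-bq)yx\\
&\quad-2bpy^2+2(as-br+cq)x^2+(bh+3ps-qr)x-2pry.
\end{align*}
By \eqref{r6} and \eqref{r1}, this expression is $wx$. So Theorem
\ref{gb} also holds for the original eleven polynomials of \cite{BD}.
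\end{remark}

\end{document}
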